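# Add the balance and clip: a short proof of the dashboard rebalancing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hartline, Johnsen, Nekipelov and Zoeter showed that a repeated winner-pays-bid or all-pay mechanism with a bidding dashboard can imitate the truthful mechanism for any sequence of monotone allocation algorithms. If values are at most $h$ and forecast winning probabilities are at least $\eta$, their winner-pays-bid mechanism keeps each agent's total payment within $h/\eta$ of the truthful total.

We give a short proof from two facts. Every continuous, strictly increasing bid function below the diagonal is the best response to some dashboard. Clipping a number to an interval moves it toward every point of that interval. The same argument covers the single-call model, needs no $\eta$, and improves $h/\eta$ to $(1+\delta)h$ for any $\delta>0$. We also prove the $h/\eta$ bound for the original dashboards in a few lines.

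## 1. The model

We use the model of Hartline, Johnsen, Nekipelov and Zoeter [1]. Agents have linear utilities and values in $[0,h]$. In each stage a monotone algorithm maps their reports to a random set of winners. Values and algorithms may change arbitrarily between stages.

The construction is applied to each agent separately, so fix one agent. Given the past and the others' current reports, let $x(v)$ be her probability of winning with report $v$. The function $x$ is nondecreasing. The truthful mechanism [2] charges her, in expectation,
$$p(v)=v\,x(v)-\int_0^v x(z)\,dz .$$

**Dashboards.** The agent is *charged* her bid whenever she wins (winner-pays-bid), or in every stage (all-pay). A *dashboard* is a continuous, strictly increasing function $D$ from an interval of bids to $[0,1]$. It displays a winning probability for each bid.

An agent with value $v$ *follows* the dashboard by choosing the bid $b$ that maximizes $(v-b)D(b)$ (winner-pays-bid) or $vD(b)-b$ (all-pay). The maximizer $g(v)$ must be unique, and $g$ must be a bijection from $[0,h]$ to the interval of bids.

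In each stage the mechanism publishes $D$, receives a bid $b$, and gives the report $v=g^{-1}(b)$ to the algorithm. Bids are arbitrary, so $v$ need not be the agent's true value.

**Forecasts.** Each stage comes with a *forecast* $y:[0,h]\to[0,1]$, from which the dashboard is built. It may depend on the past in any way and need not resemble $x$. It is continuous and strictly increasing, as [1] also requires in order to invert bids. Its bid function is
$$c(v)=\int_0^v\Big(1-\frac{y(z)}{y(v)}\Big)dz\quad\text{(winner-pays-bid)},\qquad c(v)=\int_0^v\big(y(v)-y(z)\big)dz\quad\text{(all-pay)}. \tag{1}$$
By (1), $c$ is continuous and strictly increasing, $c(0)=0$, and $c(v)<v$ for $v>0$.

**Prices and the balance.** After a charged stage the mechanism computes a *price* $\pi$, the amount the agent should have paid. We need only that, given the past and the current reports,
$$\mathbf E\big[\pi\cdot\mathbf 1\{\text{charged}\}\big]=p(v)\qquad\text{and}\qquad \ell\le\pi\le v, \tag{2}$$
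where $\ell\le0$ is a constant. If $x$ is available to the mechanism, take $\pi=p(v)/x(v)$ (winner-pays-bid) or $\pi=p(v)$ (all-pay), and $\ell=0$.

The *balance* $L$ starts at $0$. It changes only in charged stages, where it becomes
$$L'=L+\pi-b .$$
The *residual* of a charged stage is $\pi-c(v)$. We write $d$ for the largest absolute residual in stages $1,\dots,t$, with $d=0$ if there is none.

**Why bounding the balance suffices.** At every history, bids correspond one-to-one to reports, and following the dashboard corresponds to reporting the truth. On the same reports, the dashboard mechanism and the truthful mechanism allocate identically. By (2), the agent's expected total utilities in the two therefore differ by $\mathbf E[L]$, whatever her true values are.

So if $|L|\le B$ after $t$ stages, for all agents and all bids, then average per-stage utilities differ by at most $B/t$. In the terminology of [1], the mechanism is *$B/t$ incentive consistent*.

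## 2. What was known and what is new

The main theorem of [1] consists of the following bounds and the incentive consistency they imply.

* **(A) All-pay** [1, Theorem 3]. $|L|\le h$.
* **(B) Winner-pays-bid**, with forecasts in $[\eta,1]$ [1, Theorems 4 and 5, Corollary 1]. A "reference" dashboard has $|L|\le d/\eta$. A modified dashboard, whose bids lie in $[0,v]$, has $|L|\le h/\eta$.
* **(C) Single call** [1, Corollaries 2 and 3, Theorem 7]. Here the algorithm may be run only once per stage, and only its outcome is seen. Each report is independently replaced, with probability $\rho\in(0,1)$, by a uniform draw from $[0,h]$. The benchmark is the truthful mechanism for this perturbed algorithm. The parameter $\eta$ is at most $\rho$ times an average winning probability, so $\eta\le\rho$. For winner-pays-bid, $|L|\le h/(\rho\eta)$ always and $|\mathbf E L|\le h/\eta$. With probability at least $1-\alpha$,
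$$|L|\le \frac h\eta+\frac h\rho\sqrt{\frac{\log(2/\alpha)}{2\eta}} .$$

Bids may be negative in (A) and (C).

The proof in [1] first treats the reference dashboard, tracking each residual through later wins and summing a geometric series. That dashboard's bid function is not invertible when $L>0$. The proof therefore splices a power law onto the forecast and sends its exponent to $0$ or $\infty$. It then needs a separate lemma for low values and a three-case reduction to the first analysis. The last bound in (C) uses Hoeffding's inequality.

I know of no other proof. Later work studies dashboards whose displayed outcomes are guaranteed [3] and human responses to dashboards [4].

**Theorem 1.** *Fix $\delta>0$. For any monotone algorithms and any forecasts there are dashboards such that, for all bids, all random outcomes and all $t$, the balance after stage $t$ satisfies*
$$|L|\le(1+\delta)\,d\quad\text{(winner-pays-bid)},\qquad |L|\le d\quad\text{(all-pay)}.$$
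*The mechanism need not know $d$ or $t$. In each stage $|g(v)-c(v)|$ is at most the current $|L|$, and winner-pays-bid bids satisfy $\ell\le g(v)\le v$. Moreover:*

1. *If $x$ is available, then $\ell=0$ and $d\le h$.*
2. *In the single-call model, $\ell=h-h/\rho$ and $d\le h/\rho$.*

The theorem contains (A). It gives both bounds of (B) when $1+\delta\le1/\eta$; note that $\eta<1$ because forecasts are strictly increasing.

For (C), the assumption $y\ge\eta$ gives $c\le(1-\eta)h$ by (1). Hence $d\le\max\{1,\,1/\rho-\eta\}\,h<h/\rho$. For small $\delta$ we get $|L|\le h/\rho\le h/\eta$ with certainty, which implies all three bounds in (C).

The new part is the winner-pays-bid argument. We choose the bid function first and derive the dashboard from it. This removes the reference dashboard, the rate $\eta$, the geometric series, the splice and its limit, the case analysis and the concentration inequality.

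The balance, the all-pay construction and the single-call prices are from [1], the last building on [5]. We prove what we need about them. Adding the accumulated error to the next input is the error-feedback idea of sigma-delta quantization [6]. Lemma 2 integrates the first-order condition of Guerre, Perrigne and Vuong [7]. Monteiro [8] gives a related characterization of equilibrium bid functions.

## 3. Proof of Theorem 1

**Lemma 2.** *Let $g:[0,h]\to\mathbb R$ be continuous and strictly increasing, with $g(v)<v$ for $v>0$. Then $g$ is the best-response function of a winner-pays-bid dashboard.*

*Proof.* Let $\varphi=g^{-1}$ and fix any $A\in(0,1]$. On $(g(0),g(h)]$ the function $\varphi(b)-b$ is continuous and positive. Put
$$D(b)=A\exp\Big(-\int_b^{g(h)}\frac{d\beta}{\varphi(\beta)-\beta}\Big),$$
and extend $D$ to $g(0)$ by continuity. Then $0\le D\le1$. For $b>g(0)$ we have $D'(b)>0$ and $D(b)=(\varphi(b)-b)D'(b)$. Therefore
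$$\frac{d}{db}\big[(v-b)D(b)\big]=\big(v-\varphi(b)\big)D'(b).$$
This is positive for $b<g(v)$ and negative for $b>g(v)$. ∎

Write $\operatorname{clip}_v(a)=\max\{\ell,\min\{v,a\}\}$ for the point of $[\ell,v]$ nearest to $a$.

**Lemma 3.** *If $\ell\le\pi\le v$, then $L+\pi-\operatorname{clip}_v(a)$ lies between $L$ and $L+\pi-a$.*

*Proof.* The point $\operatorname{clip}_v(a)$ lies between $\pi$ and $a$. ∎

The idea is to ask for the bid $\operatorname{clip}_v(c(v)+L)$. By Lemma 3 the new balance then lies between the old balance and the current residual, so it never leaves $[-d,d]$. To get the strict inequalities required by Lemma 2, we mix in a little of $c$.

**Winner-pays-bid.** Fix numbers $\varepsilon_s\in(0,1)$ with $\sum_s\varepsilon_s\le\delta$. In stage $s$ let
$$g(v)=(1-\varepsilon_s)\operatorname{clip}_v\big(c(v)+L\big)+\varepsilon_s\,c(v).$$
The clipped term is continuous and nondecreasing in $v$, lies in $[\ell,v]$, and is within $|L|$ of $c(v)$. The function $c$ is continuous and strictly increasing, with $0\le c(v)<v$ for $v>0$. So $g$ satisfies the hypotheses of Lemma 2 and the bounds on bids in the theorem. Publish the dashboard of Lemma 2 with $A=y(h)$.

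Fix $t$ and let $M=\max\{|L|,d\}$. In a charged stage $s\le t$,
$$L'=(1-\varepsilon_s)\Big[L+\pi-\operatorname{clip}_v\big(c(v)+L\big)\Big]+\varepsilon_s\Big[L+\pi-c(v)\Big].$$
By Lemma 3 the first bracket lies between $L$ and $\pi-c(v)$, so its absolute value is at most $M$. The second has absolute value at most $M+d$. Hence $|L'|\le M+\varepsilon_s d$. Thus $M$ starts at $d$ and grows by at most $\varepsilon_s d$ in stage $s$, so $|L|\le(1+\delta)d$.

**All-pay.** Publish the dashboard defined by $D(c(z)+L)=y(z)$ for $z\in[0,h]$. By (1), an agent with value $v$ who bids $c(z)+L$ has displayed utility
$$\int_0^v y(w)\,dw-L-\int_z^v\big(y(w)-y(z)\big)\,dw .$$
The last integral is zero for $z=v$ and positive otherwise. So $g(v)=c(v)+L$, and $L'=\pi-c(v)\in[-d,d]$.

**Prices.** Since $\pi$ and $c(v)$ both lie in $[\ell,h]$, we have $d\le h-\ell$. This proves item 1. For item 2 it remains to obtain prices satisfying (2) from one call, with $\ell=-h(1-\rho)/\rho$.

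Let $f(z)$ be the agent's winning probability when $z$ is entered for her, averaged over the replacements of the other reports. Then $x(v)=(1-\rho)f(v)+\text{const}$, and the constant does not affect $p$. Set
$$\pi=\begin{cases}v&\text{if she wins and her report was kept,}\\ \ell&\text{if she wins and her report was replaced by some }z<v,\\ 0&\text{otherwise.}\end{cases}$$
Then $\ell\le\pi\le v$, and
$$\mathbf E[\pi]=(1-\rho)\,vf(v)+\ell\,\frac\rho h\int_0^v f(z)\,dz=(1-\rho)\Big(vf(v)-\int_0^v f(z)\,dz\Big)=p(v).$$
Since $\pi=0$ when she loses, (2) holds in both formats. This completes the proof of Theorem 1. ∎

**Remark.** As in [1], the dashboard is the unmodified forecast when $L=0$. This is clear for all-pay. For winner-pays-bid we then have $g=c$, and (1) gives the Stieltjes identity $dc/(v-c)=dy/y$. Substituting it into the formula for $D$ gives $D(c(v))=y(v)$.

## 4. The original dashboards

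When $L\ne0$, our winner-pays-bid dashboards differ from those of [1], which keep the forecast probabilities of high values unchanged. For completeness we prove (B) for those dashboards too. This section is not needed for Theorem 1.

Here $y:[0,\infty)\to[\eta,1]$ is nondecreasing, $\ell=0$, and $0\le\pi\le v\le h$.

**The reference dashboard** [1, Definition 9] has bid $c(v)+\theta L$, where $\theta=\eta/y(v)\in[\eta,1]$. If $|L|\le d/\eta$, then
$$|L'|=\big|(1-\theta)L+\pi-c(v)\big|\le(1-\eta)\,d/\eta+d=d/\eta .$$
By induction this proves [1, Theorem 4]. By Lemma 3, the bound also holds if the bids are clipped to $[0,v]$.

**The spliced dashboard** [1, Definition 14] uses a cutoff $u$ that solves $u-c(u)=L$ if $L\ge0$, and $c(u)=-L$ if $L<0$. If there is no solution, take $u=\infty$. Since $0\le c(u)\le u$, we always have $u\ge|L|$.

Below $u$, the forecast is replaced by a power law whose exponent tends to $\infty$ if $L\ge0$ and to $0$ if $L<0$. The analysis in [1] takes place in this limit, where (1) gives the following bids.

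| | $v\le u$ | $v>u$ |
|---|---|---|
| $L\ge0$ | $b=v$ | $b=v-\dfrac{\int_u^v y}{y(v)}\in[u,v]$ |
| $L<0$ | $b=0$ | $b=v-\dfrac{u\,y(u)+\int_u^v y}{y(v)}\in[0,(1-\eta)v]$ |

**Proposition 4.** *For the spliced dashboard, $-(2-\eta)h\le L\le h$ at all times.*

*Proof.* We check that a charged stage preserves these bounds.

If $L\ge0$, then $L'\ge-b\ge-h$. Either $b=v$, giving $L'\le L$, or $b\ge u\ge L$, giving $L'\le\pi\le h$.

If $L<0$, then $L'\le\pi\le h$. Either $v\le u$, giving $b=0$ and $L'\ge L$, or $|L|\le u<v\le h$, giving $L'\ge-h-(1-\eta)h$. ∎

Since $2-\eta\le1/\eta$, this proves [1, Theorem 5]. It also shows that the original mechanism has $|L|<2h$ however small $\eta$ is.

## References

1. J. Hartline, A. Johnsen, D. Nekipelov and O. Zoeter. Dashboard mechanisms for online marketplaces. arXiv:1905.05750. Abstract in *ACM EC*, 2019.
2. R. Myerson. Optimal auction design. *Mathematics of Operations Research* 6 (1981), 58–73.
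3. Y. Deng, J. Hartline, J. Mao and B. Sivan. Welfare-maximizing guaranteed dashboard mechanisms. *ACM EC*, 2021, p. 370.
4. P. Kayongo, J. Hullman and J. Hartline. Behavioral study of dashboard mechanisms. arXiv:2507.20985, 2025.
5. M. Babaioff, R. Kleinberg and A. Slivkins. Truthful mechanisms with implicit payment computation. *ACM EC*, 2010, 43–52.
6. I. Daubechies and R. DeVore. Approximating a bandlimited function using very coarsely quantized data: a family of stable sigma-delta modulators of arbitrary order. *Annals of Mathematics* 158 (2003), 679–710.
7. E. Guerre, I. Perrigne and Q. Vuong. Optimal nonparametric estimation of first-price auctions. *Econometrica* 68 (2000), 525–574.
8. P. K. Monteiro. The set of equilibria of first-price auctions. Working paper, FGV-EPGE, 2004.
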